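\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\hW}{\widehat{W}\Omega}

\title{Curves on $p$-adic Tate twists as Frobenius fixed points}
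\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Devalapurkar and Mondal that identifies curves on $p$-adic Tate twists with de Rham--Witt forms. We reduce to polynomial algebras, where the problem is to solve $Fx=x$ in the de Rham--Witt complex of the formal line. The argument applies to every $\F_p$-algebra, and it yields their filtered refinement of Hesselholt's theorem as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth proper scheme over a perfect field of characteristic $p>0$. The $p$-typical curves on the Artin--Mazur formal groups of $X$ see only the slopes less than $1$ in its crystalline cohomology, and \cite[Qn.~(b)]{AM} asks for functors whose curves account for the other slopes. Bloch \cite{Bl} found such functors in algebraic $K$-theory when $p>\dim X$. Devalapurkar and Mondal \cite{DM} gave an answer in all dimensions, using the $p$-adic Tate twists $\Z_p(n)$ of \cite{BMS}.

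The purpose of this paper is to prove their theorem by a direct calculation. For an $\F_p$-algebra $S$, the complex of \emph{curves} on $\Z_p(n)[n]$ is
\[
C^n(S)\coloneqq\fib\Big(\varprojlim_k\Z_p(n)(S[t]/t^k)[n]\to\Z_p(n)(S)[n]\Big).
\]
Write $I_p$ for the set of positive integers prime to $p$, and $\LL W\Omega^n_S$ for the animated de Rham--Witt forms (Notation~\ref{not:animated}).

\begin{theorem}\label{thm:main}
For every $\F_p$-algebra $S$ and every $n\ge0$, there is an isomorphism
\[
\prod_{I_p}\LL W\Omega^{n-1}_S\simeq C^n(S),
\]
natural in $S$.
\end{theorem}

For quasisyntomic $S$, this is \cite[Thm.~1.1]{DM}. Curves carry operators $F_m$ and $V_m$ for $m\ge1$, and the $F_m$ with $1<m\in I_p$ cut out the summand $\DD^n(S)$ of \emph{$p$-typical curves} (Constructions~\ref{con:FV} and~\ref{con:typical}). We also recover \cite[Cor.~1.2]{DM}.

\begin{corollary}\label{cor:typical}
For every $\F_p$-algebra $S$ and every $n\ge0$, there is a natural isomorphism $\LL W\Omega^{n-1}_S\simeq\DD^n(S)$ under which $F$ and $V$ correspond to $F_p$ and $V_p$.
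\end{corollary}

Let us compare the two proofs. The one in \cite{DM} starts from Hesselholt's natural isomorphism \cite[Thms.~3.1.9, 3.1.10]{He}
\begin{equation}\label{eq:hesselholt}
\TR(S)[1]\simeq T(S)\coloneqq\varprojlim_k\fib\big(\TC(S[t]/t^k)\to\TC(S)\big)
\end{equation}
and shows, by quasisyntomic descent, that it respects motivic filtrations. This takes two estimates for quasiregular semiperfect $S$. The discreteness of $\LL W\Omega^i_S[-i]$ is proved with animated Cartier operators, and a bound on the amplitude of $\varprojlim_k\Z_p(i)(S[t]/t^k)$ is proved with the Nygaard, Hodge and conjugate filtrations.

Our proof of Theorem~\ref{thm:main} needs neither estimate, nor descent, nor \eqref{eq:hesselholt}. Its inputs are the standard description of $\Z_p(n)$ as Frobenius fixed points and the classical description of the de Rham--Witt complex of a polynomial ring. There are three steps.
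\begin{enumerate}
\item Both sides commute with geometric realizations, for connectivity reasons. So we may replace $S$ by a polynomial algebra $P$, provided that we allow infinitely many variables.
\item The limit $\varprojlim_k\LL W\Omega^n_{P[t]/t^k}$ is an ordinary abelian group, the completion of the de Rham--Witt forms on $P[t]$. This is visible on the bar resolution of $P[t]/t^k$, whose transition maps raise the auxiliary variables to large $p$-power exponents and so kill their differentials.
\item On the forms in this group that vanish at $t=0$, the operator $1-F$ is surjective. Its kernel consists of the series
\begin{equation}\label{eq:theta}
\theta(b)=\sum_{u\in I_p}\Big(\sum_{s\ge0}dV^s([t]^ub_u)+\sum_{s\ge1}F^sd([t]^ub_u)\Big),\qquad b_u\in W\Omega^{n-1}_P.
\end{equation}
\end{enumerate}

The filtered statement \cite[Thm.~1.6]{DM} now follows from Theorem~\ref{thm:main}, because on polynomial algebras both filtrations turn out to be Postnikov filtrations.

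\begin{theorem}\label{thm:filtered}
For every $\F_p$-algebra $S$, the isomorphism \eqref{eq:hesselholt} lifts to a natural isomorphism of filtered spectra
\[
(\Fil^{*-1}\TR(S))[1]\simeq\varprojlim_k\fib\big(\Fil^*\TC(S[t]/t^k)\to\Fil^*\TC(S)\big).
\]
\end{theorem}

\begin{remark}[Earlier work]
Apart from \cite{DM}, the closest result is due to Morrow \cite[\S6.2]{Mo}. For a regular, local, $F$-finite $\F_p$-algebra $A$, he uses $K$-theory to identify the relative part of the pro-group $\{W_r\Omega^n_{A[t]/t^k,\log}\}_k$ with big de Rham--Witt forms of $A$ modulo $p^r$.

Several of our ingredients are known. Lemma~\ref{lem:weights} is a form of the structure theorem in \cite[Thm.~B]{HM}, and Geisser and Hesselholt \cite{GH} gave the analogous formula for power series rings; we include a proof. Proposition~\ref{prop:continuity} is a de Rham--Witt analogue of the pro-vanishing theorem of Andr\'e and Quillen, and continuity for underived forms is studied in \cite{GH,Mo}. Grouping the weights into strings $up^s$ is a familiar device in calculations with truncated polynomial rings, as in \cite{Ma,Su}. Finally, \eqref{eq:theta} generalizes the logarithmic derivative $\sum_{s\ge0}t^{p^s}\dlog t$ of the Artin--Hasse exponential, on which the classical theory of $p$-typical curves rests.
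\end{remark}

\subsection*{Conventions}
We use homological indexing, and limits and fibers are derived. We fix a finite field $\kappa$ of characteristic $p$, and \emph{algebra} means commutative $\kappa$-algebra. The statements above are the case $\kappa=\F_p$; larger fields serve only to supply roots of unity in Proposition~\ref{prop:FV}. A \emph{polynomial algebra} may have any set of variables. We write $P_\bullet\to S$ for the standard simplicial resolution of $S$ by polynomial algebras, which is functorial in $S$, and $|\cdot|$ for geometric realization. We set $W_r\Omega^n=0$ if $r\le0$ or $n<0$. Statement numbers in \cite{DM} refer to the arXiv version of September 2023.

\section{Animated de Rham--Witt forms and Tate twists}\label{sec:animated}

In this section we express $\Z_p(n)$ through de Rham--Witt forms and carry out the reduction to polynomial algebras.

\begin{notation}\label{not:animated}
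Let $\LL W_r\Omega^n$ be the animation of $W_r\Omega^n$. Since $W_r\Omega^n$ commutes with filtered colimits, $\LL W_r\Omega^n_S\simeq|W_r\Omega^n_{P_\bullet}|$, and any other simplicial resolution of $S$ by polynomial algebras gives the same result. As in \cite{DM}, put
\[
\LL W\Omega^n_S\coloneqq\varprojlim_r\LL W_r\Omega^n_S,
\]
the limit along the restriction maps $R$. It inherits operators $F$ and $V$. For a polynomial algebra $P$, it is the usual group $W\Omega^n_P$.
\end{notation}

We recall two standard facts about Tate twists.

\begin{theorem}\label{thm:input}
Let $n\ge0$.
\begin{enumerate}
\item The functors $\Z_p(n)$ and $\Fil^n\TC$ of \cite{BMS} extend from quasisyntomic rings to functors from animated rings to $p$-complete objects that preserve sifted colimits. The values of $\Z_p(n)[n]$ are $(-1)$-connective, and those of $\Fil^n\TC$ are $(n-1)$-connective.
\item For a smooth algebra $A$, there are natural isomorphisms, compatible as $r$ varies,
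\[
\Z_p(n)(A)[n]/p^r\simeq\fib\big(W_r\Omega^n_A\xrightarrow{1-F}W_r\Omega^n_A/dV^{r-1}\Omega^{n-1}_A\big).
\]
\end{enumerate}
\end{theorem}

Part (1) is \cite[Thm.~5.1, Constr.~5.33]{AMMN}, and it gives $\Z_p(n)$ its meaning outside the quasisyntomic case. In (2), both sides compute the \'etale cohomology of $W_r\Omega^n_{\log}$: the left side by \cite[Cor.~8.21]{BMS} and \cite[I.5.7.5]{Il}, the right side by \cite[\S1.4, Lem.~2]{CTSS}. See also \cite[\S4]{EM}.

\begin{proposition}\label{prop:fixed}
For every algebra $S$, there is a natural isomorphism
\[
\Z_p(n)(S)[n]\simeq\fib\big(\LL W\Omega^n_S\xrightarrow{1-F}\LL W\Omega^n_S\big).
\]
\end{proposition}

\begin{proof}
By filtered colimits, Theorem~\ref{thm:input}(2) holds for all polynomial algebras. The restriction maps $W_r\Omega^n/dV^{r-1}\Omega^{n-1}\to W_{r-1}\Omega^n$ form a pro-isomorphism of towers of functors, whose inverse is given by the quotient maps. Composing with them turns $1-F$ into $R-F\colon W_r\Omega^n\to W_{r-1}\Omega^n$. Now evaluate on $P_\bullet$, realize using Theorem~\ref{thm:input}(1), and take the limit over $r$.
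\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:realization}
For simplicial spectra or complexes whose terms are all $c$-connective, with $c$ fixed, geometric realization commutes with products and with limits of towers.
\end{lemma}

\begin{proof}
Let $|X_\bullet|_m$ be the colimit of $X_0,\dots,X_m$ along the face maps. This is a finite colimit, so it commutes with all limits. The cofiber of $|X_\bullet|_m\to|X_\bullet|$ is $(c+m+1)$-connective, and a product or the limit of a tower lowers connectivity by at most one. Hence the cofiber of the comparison map is $(c+m)$-connective for every $m$, and so it vanishes.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $G$ be one of the functors $\LL W\Omega^n$, $\prod_{I_p}\LL W\Omega^n$ or $C^n$. Then $|G(P_\bullet)|\to G(S)$ is an isomorphism for every algebra $S$.
\end{proposition}

\begin{proof}
The connective functors $\LL W_r\Omega^n$ have this property, so Lemma~\ref{lem:realization} settles the first two cases. For the third, $p$-completeness gives
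\[
C^n(S)\simeq\varprojlim_k\fib\big(\Z_p(n)(S[t]/t^k)[n]/p^k\to\Z_p(n)(S)[n]/p^k\big).
\]
The maps here are split, and $P_\bullet[t]/t^k$ resolves $S[t]/t^k$. By Theorem~\ref{thm:input}(1), each term of the tower is therefore $(-1)$-connective and has the stated property. Apply the lemma again.
\end{proof}

\section{De Rham--Witt forms on the formal line}\label{sec:line}

Let $P$ be a polynomial algebra. The goal of this section is to compute $\varprojlim_k\LL W\Omega^n_{P[t]/t^k}$. We start from the model of Deligne and Illusie.

\begin{construction}[Integral forms]\label{con:forms}
Write $P=\kappa[x_i]_i$. A \emph{rational form} on $P$ is an element of the de Rham complex of $W(\kappa)[1/p][x_i^{1/p^\infty}]_i$ over $W(\kappa)[1/p]$. This complex has the basis $x^\alpha\bigwedge_{i\in\Sigma}\dlog x_i$, where the exponents $\alpha_i\in\N[1/p]$ are almost all zero and $\Sigma$ is a subset of the support of $\alpha$. Let $\Lambda$ be the $W(\kappa)$-span of this basis. Let $F$ be the Frobenius-semilinear bijection that replaces $\alpha$ by $p\alpha$, and let $V=pF^{-1}$. Then $F\Lambda=\Lambda$ and $FdV=d$. Put
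\[
E_P\coloneqq\{\omega\in\Lambda: d\omega\in\Lambda\},\qquad J^r_P\coloneqq V^rE_P+dV^rE_P.
\]
The projection formula and the Leibniz rule make $J^r_P$ a differential graded ideal of $E_P$. Since $dV^r=F^{-r}d$, we have
\begin{equation}\label{eq:V}
V^rE_P=\{\omega\in p^r\Lambda: d\omega\in\Lambda\}.
\end{equation}
By \cite[I.2.5, I.2.17]{Il}, there are isomorphisms of differential graded algebras
\[
E_P/J^r_P\simeq W_r\Omega^*_P,\qquad x_i\mapsto[x_i],
\]
compatible with $R$, $F$ and $V$. The cited case of finitely many variables over $\F_p$ gives the general one by filtered colimits and \'etale base change \cite[I.1.14]{Il}.
\end{construction}

Apply this to $P[t]$, and call the exponent of $t$ the \emph{weight}. We get a decomposition
\[
W_r\Omega^n_{P[t]}=\bigoplus_{w\in\N[1/p]}W_r\Omega^n_{P[t]}(w),
\]
whose summand of weight $0$ is $W_r\Omega^n_P$. The maps $R$ and $d$ preserve weights, and $F$ multiplies them by $p$.

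\begin{lemma}\label{lem:weights}
Let $r\ge1$.
\begin{enumerate}
\item The map $[t]\colon W_r\Omega^n_{P[t]}(w)\to W_r\Omega^n_{P[t]}(w+1)$ is injective for $w=0$ and bijective for $w>0$.
\item For $u\in I_p$ and $s\ge0$, the map $(a,b)\mapsto V^s([t]^ua)+dV^s([t]^ub)$ is an isomorphism
\[
W_{r-s}\Omega^n_P\oplus W_{r-s}\Omega^{n-1}_P\xrightarrow{\sim}W_r\Omega^n_{P[t]}(u/p^s).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $w=0$, evaluation at $t=1$ is a left inverse. For $w>0$, repeat the definitions of $E$ and $J^r$ with $t$ inverted. Nothing changes in positive weights, $J^r$ is still an ideal, and $t$ has become a unit.

(2) For rational forms $a,b$ on $P$, put $\omega=V^s(t^ua)+dV^s(t^ub)$. Then
\begin{equation}\label{eq:coordinates}
F^s\omega=t^u(p^sa+db+u\dlog t\wedge b),\qquad F^sd\omega=t^u(da+u\dlog t\wedge a).
\end{equation}
The first formula shows that every rational form of weight $u/p^s$ arises from a unique pair $(a,b)$. As $u$ is a $p$-adic unit, the two formulas show that $\omega\in E_{P[t]}$ if and only if $a,b\in E_P$. This settles the case $r\le s$, where all such $\omega$ lie in $J^r_{P[t]}$.

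For $r>s$, we must check that $\omega\in J^r_{P[t]}$ if and only if $a,b\in J^{r-s}_P$. The condition is sufficient because $V^sJ^{r-s}\subset J^r$. For necessity we may assume $\omega\in V^rE_{P[t]}$, since $d$ acts on pairs by $(a,b)\mapsto(0,a)$. By \eqref{eq:coordinates}, the forms
\[
a'\coloneqq a+p^{-s}db,\qquad b'\coloneqq p^{-s}b
\]
then lie in $p^{r-s}\Lambda$. Their differentials $da$ and $a'-a$ lie in $\Lambda$, so $a',b'\in V^{r-s}E_P$ by \eqref{eq:V}. Thus $a=a'-db'$ and $b=p^sb'$ lie in $J^{r-s}_P$.
\end{proof}

\begin{notation}\label{not:completion}
By Lemma~\ref{lem:weights}(1), $[t]$ is a nonzerodivisor on $W_r\Omega^n_{P[t]}$. Moreover, the image of $[t]^k$ contains everything of weight $>k$ and is contained in the part of weight $\ge k$. By (2), only weights in $p^{1-r}\N$ occur. Therefore
\[
\hW^n_{P[t]}\coloneqq\varprojlim_{r,k}W_r\Omega^n_{P[t]}/[t]^k\simeq\prod_{w\in\N[1/p]}M(w),\qquad M(w)\coloneqq\varprojlim_rW_r\Omega^n_{P[t]}(w).
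\]
There are no higher limits, since the transition maps are surjective. The lemma also shows that evaluation at $t=0$ is the projection onto $M(0)=W\Omega^n_P$.
\end{notation}

\begin{proposition}\label{prop:continuity}
There is an isomorphism $\varprojlim_k\LL W\Omega^n_{P[t]/t^k}\simeq\hW^n_{P[t]}$. It commutes with $F$, and it is natural for maps $P[t]\to P'[t]$ that carry $t$ into $(t)$.
\end{proposition}

\begin{proof}
Put $A=P[t]$ and fix $r$. We claim that the towers $\{\pi_i\LL W_r\Omega^n_{A/t^k}\}_k$ are pro-zero for $i>0$, and that the maps
\begin{equation}\label{eq:pi0}
W_r\Omega^n_A/[t]^k\to\pi_0\LL W_r\Omega^n_{A/t^k}
\end{equation}
induced by $A\to A/t^k$ form a pro-isomorphism. Taking limits over $k$ and then $r$ will give the proposition. The compatibilities hold because \eqref{eq:pi0} comes from functoriality.

Let $B^k_\bullet$ be the bar construction for $A\otimes^{\LL}_{\kappa[y]}\kappa$, where $y$ maps to $t^k$ in $A$ and to $0$ in $\kappa$. It resolves $A/t^k$ by the polynomial algebras $B^k_q=A[y_1,\dots,y_q]$, so it computes $\LL W_r\Omega^n_{A/t^k}$. The projection $A/t^{mk}\to A/t^k$ lifts to the $A$-algebra map $B^{mk}_\bullet\to B^k_\bullet$ given by $y_i\mapsto y_i^m$.

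Likewise, let $N^k_\bullet$ be the bar construction for $W_r\Omega^n_A\otimes^{\LL}_{\Z[y]}\Z$, where $y$ acts by $[t]^k$. It has terms $N^k_q=(W_r\Omega^n_A)[y_1,\dots,y_q]$, and it resolves $W_r\Omega^n_A/[t]^k$ because $[t]$ is a nonzerodivisor. Since Teichm\"uller representatives are multiplicative, we have a simplicial map
\[
\iota\colon N^k_\bullet\to W_r\Omega^n_{B^k_\bullet},\qquad\omega y^\alpha\mapsto\omega[y^\alpha].
\]
It commutes with the transition maps and induces \eqref{eq:pi0} on $\pi_0$. It is injective: the terms $\omega[y^\alpha]$ for distinct $\alpha$ have distinct multidegrees in Construction~\ref{con:forms}, and setting all $y_i=1$ recovers $\omega$. So it suffices to show that the transition map with $m=p^{2r}$ is zero on the cokernel of $\iota$.

The ring $W_r\Omega^*_{A[y_1,\dots,y_q]}$ is generated by the elements $V^j[ay^\alpha]$, for $a\in A$ and $0\le j<r$, and their differentials. The transition map sends $V^j[ay^\alpha]$ to
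\[
V^j[ay^{m\alpha}]=V^j[a]\cdot[y^\alpha]^{m/p^j}.
\]
The exponent $m/p^j$ is divisible by $p^r$, which is zero in this ring. Hence the differential of this element is $dV^j[a]\cdot[y^\alpha]^{m/p^j}$. Both lie in the image of $\iota$, and this image, summed over all $n$, is a subring. The claim follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to solve $Fx=x$.

\begin{proposition}\label{prop:solve}
Let $P$ be a polynomial algebra. Then $1-F$ is surjective on $\prod_{w>0}M(w)$, and the map $\theta$ of \eqref{eq:theta} is an isomorphism from $\prod_{I_p}W\Omega^{n-1}_P$ onto its kernel.
\end{proposition}

\begin{proof}
The group is the product over $u\in I_p$ of the $F$-stable groups $\prod_{s\in\Z}M(up^s)$, so we may fix $u$. On the subgroup $\prod_{s\ge1}M(up^s)$, the operator $1-F$ has the inverse $\sum_{j\ge0}F^j$. We may therefore pass to the quotient, which by Lemma~\ref{lem:weights}(2) is
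\[
\prod_{s\ge0}M(u/p^s)\simeq\prod_{s\ge0}\big(W\Omega^n_P\oplus W\Omega^{n-1}_P\big).
\]
As $FV=p$ and $FdV=d$, the induced operator is
\[
1-F\colon(a_s,b_s)_s\longmapsto(a_s-pa_{s+1},\ b_s-b_{s+1})_s.
\]
On the first coordinates this is bijective, with inverse $(a_s)_s\mapsto(\sum_{j\ge0}p^ja_{s+j})_s$. On the second it is surjective, and its kernel consists of the constant sequences. The constant sequence with value $b$ lifts to the fixed point $\sum_{s\ge0}dV^s([t]^ub)+\sum_{s\ge1}F^sd([t]^ub)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a polynomial algebra $P$, Propositions~\ref{prop:fixed} and~\ref{prop:continuity} identify $C^n(P)$ with the fiber of $1-F$ on
\[
\ker\big(\hW^n_{P[t]}\to W\Omega^n_P\big)=\prod_{w>0}M(w).
\]
By Proposition~\ref{prop:solve}, $C^n(P)$ is discrete and $\theta\colon\prod_{I_p}W\Omega^{n-1}_P\to C^n(P)$ is an isomorphism. Formula \eqref{eq:theta} makes no reference to the variables of $P$, so $\theta$ is natural for all maps of polynomial algebras. For general $S$, Proposition~\ref{prop:reduction} now gives natural isomorphisms
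\[
\prod_{I_p}\LL W\Omega^{n-1}_S\simeq\Big|\prod_{I_p}W\Omega^{n-1}_{P_\bullet}\Big|\xrightarrow{\ \theta\ }|C^n(P_\bullet)|\simeq C^n(S).\qedhere
\]
\end{proof}

We turn to the two refinements. Write $\Fil^*T(S)$ for the right side of Theorem~\ref{thm:filtered}, so that $\gr^nT(S)=C^n(S)[n]$. The filtration on $\TR$ is the one defined in \cite[\S2]{DM} by animating Postnikov filtrations:
\[
\Fil^n\TR(S)\coloneqq\prod_{I_p}\varprojlim_r|\tau_{\ge n}\TR^r(P_\bullet,p)|.
\]

\begin{proof}[Proof of Theorem~\ref{thm:filtered}]
Lemma~\ref{lem:realization} and Theorem~\ref{thm:input}(1) show, as in Proposition~\ref{prop:reduction}, that $\Fil^n\TR$ and $\Fil^nT$ are computed by realizing their values on $P_\bullet$. So it is enough to prove that both are the Postnikov filtration on a polynomial algebra $P$. Indeed, applying $\tau_{\ge*}$ to \eqref{eq:hesselholt} then gives a filtered isomorphism natural in $P$, which we realize.

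We have $\Fil^nT(P)=T(P)$ for $n\le0$, and $\Fil^nT(P)$ is $(n-2)$-connective by Theorem~\ref{thm:input}(1). By Theorem~\ref{thm:main}, $\gr^nT(P)$ is concentrated in degree $n$. Hence $\Fil^nT(P)=\tau_{\ge n}T(P)$.

By \cite[Thm.~B]{He} and filtered colimits, $\pi_*\TR^r(P,p)=W_r\Omega^*_P[\sigma_r]$, where $\sigma_r$ has degree $2$ and $R\sigma_r$ is a unit multiple of $p\sigma_{r-1}$. The ideals $(\sigma_r)$ form a pro-zero tower, so each tower $\{\pi_n\TR^r(P,p)\}_r$ is Mittag-Leffler. Thus $\tau_{\ge n}$ commutes with the limit over $r$, and $\Fil^n\TR(P)=\tau_{\ge n}\TR(P)$.
\end{proof}

\begin{construction}[The operators $F_m$ and $V_m$]\label{con:FV}
Let $m\ge1$. The maps $S[t]/t^k\to S[t]/t^{mk}$ given by $t\mapsto t^m$ induce endomorphisms $V_m$ of $T(S)$ and of $C^n(S)$. These maps are finite free, so they also define a transfer on $\varprojlim_k\TC(S[t]/t^k)$. Let $F_m$ be its component on the summand $T(S)$. On polynomial algebras, $F_m$ lifts uniquely to the Postnikov filtration $\Fil^*T$. Realizing and passing to graded pieces gives a natural endomorphism $F_m$ of $C^n(S)$.
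\end{construction}

\begin{remark}
In \cite[Constr.~4.3]{DM}, the same transfer is lifted to the filtration by descent from quasiregular semiperfect algebras. That construction rests on the fact that the filtration is given there by truncations \cite[Prop.~3.16]{DM}. Filtered lifts are then unique, so the two definitions agree. We use this only to match definitions.
\end{remark}

\begin{proposition}\label{prop:FV}
Under the isomorphism of Theorem~\ref{thm:main}, $F_p$ and $V_p$ act on each factor by $F$ and $V$. For $m\in I_p$, we have $(F_mb)_u=mb_{mu}$ and $(V_mb)_u=b_{u/m}$, where $b_{u/m}=0$ if $m\nmid u$.
\end{proposition}

\begin{proof}
It suffices to treat a polynomial algebra $P$, where $C^n(P)=\pi_nT(P)$. For $m\in I_p$, the formula for $V_m$ is read off from \eqref{eq:theta}. The one for $V_p$ follows from \eqref{eq:theta} and the identities
\[
V([t]^{pu}b)=[t]^uVb,\qquad d([t]^{pu}b)=Fd([t]^uVb).
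\]

Put $A=P[t]/t^k$ and $B=P[t]/t^{mk}$. As an $A$-module, $B$ is free on $1,t,\dots,t^{m-1}$, compatibly in $k$. Therefore $F_mV_m=m$. In particular,
\[
pF_pb=F_pV_p(Fb)=pFb.
\]
The group $W\Omega^{n-1}_P$ has no $p$-torsion, because $R$ kills the $p$-torsion of $W_r\Omega^{n-1}_P$ by \cite[I.3.4]{Il}. Hence $F_p=F$.

Now let $m\in I_p$. All our constructions are compatible with enlarging $\kappa$, which is injective on $W\Omega^{n-1}_P$. So we may assume that $\kappa$ contains the $m$-th roots of unity. The composite $V_mF_m$ is induced by the $B$-bimodule
\[
B\otimes_AB=B[z]/(z^m-t^m).
\]
Factoring $z^m-t^m$ filters this bimodule, compatibly in $k$, with quotients $B[z]/(z-\zeta t)$ for $\zeta^m=1$. By additivity of $\TC$, it follows that $V_mF_m$ is the sum of the substitutions $t\mapsto\zeta t$. By \eqref{eq:theta}, such a substitution multiplies $b_u$ by $[\zeta]^u$. Thus $(V_mF_mb)_u=mb_u$ whenever $m\mid u$, which says that $(F_mb)_u=mb_{mu}$ for all $u$.
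\end{proof}

\begin{construction}[$p$-typical curves]\label{con:typical}
For a polynomial algebra $P$, let
\[
\DD^n(P)\coloneqq\bigcap_{1<m\in I_p}\ker\big(F_m\colon C^n(P)\to C^n(P)\big).
\]
In general, put $\DD^n(S)\coloneqq|\DD^n(P_\bullet)|$. Proposition~\ref{prop:FV} shows that $\DD^n(S)$ is a direct summand of $C^n(S)$, stable under $F_p$ and $V_p$, and that $\pi_*\DD^n(S)$ is the common kernel of these $F_m$ on $\pi_*C^n(S)$.
\end{construction}

\begin{remark}
This is how the intersection in \cite[Cor.~1.2]{DM} has to be understood. The homotopy fiber product of the $\fib(F_m)$ over $C^n(S)$, which is the wording of \cite[Constr.~4.5]{DM}, has an extra $\pi_{-1}$ already for $S=\F_p$ and $n=1$. The reason is that the relations $F_{m^2}=F_mF_m$ prevent $(F_m)_m\colon C^1(\F_p)\to\prod_mC^1(\F_p)$ from being surjective.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
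By Proposition~\ref{prop:FV}, $\DD^n(P)$ consists of the $\theta(b)$ with $b_u=0$ for all $u>1$. Hence it is naturally isomorphic to $W\Omega^{n-1}_P$, with $F_p=F$ and $V_p=V$. Evaluate on $P_\bullet$ and apply Proposition~\ref{prop:reduction}.
\end{proof}

\end{document}
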